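# A sharp spectral criterion for generalization in unsupervised Hebbian nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hebbian network built on unlabelled noisy examples can recall the archetypes that generated them. This ability has recently been attributed to the splitting of the spectrum of its interaction matrix into two bulks. We prove that the split is neither necessary nor sufficient. For couplings given by an arbitrary continuous function of the Hebbian matrix, one integral of the limiting spectrum bounds the error at which the neural dynamics can be trapped near an archetype. The bound gives a necessary and sufficient condition for recall with vanishing error. For large datasets and loads up to one, an explicit coupling attains it at all late times, with the exact prefactor. We also show that the usual regularized network can reach the Bayes-optimal error when its spectrum is a single bulk.

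## Introduction

Associative networks store information in the attractors of a simple dynamics [2]. When they are supplied with corrupted copies of some hidden patterns, attractors can form near the hidden patterns themselves, and the network is said to generalize [3]. Regularizing Hebb's rule [4] widens the range of parameters in which this occurs.

Agliari, Duarte Mourão, Fachechi and Vivo [1] computed the spectrum of the unsupervised Hebbian matrix by replicas. Guided by simulations, they proposed that its separation into two bulks is necessary for generalization, and possibly sufficient once the regularization is tuned. Earlier, a single update had been analysed under a Gaussian assumption on the local fields [5], and a related rule by replicas [6]. More recently, Stojnic estimated capacities from the energy landscape. For Hebb's rule he found that the spectral prediction loses accuracy on high-quality examples [7]. For the regularized rule without noise he reported retrieval up to a load of about 1.06 [8], close to the replica value [4,9]. For Hebb's rule with independent patterns and small load, control of the dynamics at all times goes back to Komlós and Paturi [10].

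Here we treat the dynamics rigorously, for binary data at extensive load, and optimize over all spectral deformations of Hebb's rule. The key estimate controls every principal block of the interaction matrix of size up to $\delta N$ simultaneously. It turns an exact formula for one update into a statement about all times.

## The unsupervised Hebbian rule and its filters

The archetypes $\xi^1,\dots,\xi^K\in\{\pm1\}^N$ are independent and uniform. Each generates $M\ge2$ examples $\tilde\xi^\mu_{a,i}=\xi^\mu_i\chi^\mu_{a,i}$, where the $\chi$'s are independent signs of mean $r\in(0,1)$. We always take $N\to\infty$ first, with $K/N\to\alpha>0$, and "w.h.p." refers to this limit. Set

$$J=\frac1{NM}\sum_{\mu,a}\tilde\xi^\mu_a(\tilde\xi^\mu_a)^T,\qquad \epsilon=\frac{1-r^2}{Mr^2}.$$

The parameter $\epsilon$ is known as the dataset entropy.

A *filter* is a continuous real function $f$ that is not constant on the limiting spectrum of $J$. It defines the network

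$$W=f(J)-\operatorname{diag}f(J),\qquad \sigma^{(n+1)}=T\sigma^{(n)}\doteq\operatorname{sgn}(W\sigma^{(n)}),$$

with ties broken arbitrarily. Hebb's rule is $f(\lambda)=\lambda$. The regularized rule of [1] is $f(\lambda)=(1+t)\lambda/(1+t\lambda)$, which for $t>0$ gives the same dynamics as $-1/(\lambda+1/t)$.

Our target is $\xi=\xi^1$. Let $d(\sigma)$ be the fraction of sites where $\sigma$ differs from $\xi$, and let $B_\delta=\{\sigma:d(\sigma)\le\delta\}$. The ball $B_\delta$ is *trapping* if $TB_\delta\subseteq B_\delta$ w.h.p. The best accuracy available to the whole family of networks is

$$\delta^*(\alpha,r,M)\doteq\inf\{\delta:\ B_\delta\text{ is trapping for some filter}\}.$$

## Spectral theory of generalization

Put

$$\mu_1=\frac{1-r^2}M,\quad \mu_2=r^2+\mu_1,\quad c_1=\alpha(M-1),\quad c_2=\alpha,\quad a_k=c_k\mu_k^2 .$$

The spectral distribution of $J$ converges to a measure $\rho$. If $m(z)=\int(\lambda-z)^{-1}d\rho$, then $y=-1/m$ solves

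$$z=y+\alpha+\frac{a_1}{y-\mu_1}+\frac{a_2}{y-\mu_2}.\tag{1}$$

This is the cubic equation behind the main result of [1]. Convergence, assumed there, follows from [12], as we check in the Supplementary Material (SM). The *gap* between the two bulks is open exactly when [1,13,14]

$$\big(\alpha(M-1)\epsilon^2\big)^{1/3}+\big(\alpha(1+\epsilon)^2\big)^{1/3}<1.\tag{2}$$

In particular it is closed for $\alpha\ge1$.

The dynamics also depends on the eigenvectors, through

$$w(\lambda)\doteq\left|\frac{y(\lambda+i0)}{y(\lambda+i0)-\mu_2}\right|^2,\qquad d\nu\doteq w\,d\rho .$$

The probability measure $\nu$ is the spectrum seen from the mean of a class, and $w$ is an overlap function of Ledoit–Péché type [15]. Let $\Phi$ be the normal distribution function, and define

$$u\doteq\frac1{M\sqrt{\mu_2}}\sum_{a=1}^M\chi_a,\qquad \mathcal E(x)\doteq\mathbb E\,\Phi(-xu).$$

The function $\mathcal E$ is decreasing. Its limit $e_B=\mathcal E(\infty)$ is the error of the majority vote among the $M$ examples, which is the Bayes error when the labels are known.

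A *query of quality* $p\in(0,1]$ is $\xi$ multiplied by fresh independent signs of mean $p$. Thus $p=1$ gives the archetype and $p=r$ a new example. Write $\epsilon_p=(1+\epsilon)/p^2-1$ and $\kappa=1/(1+\epsilon_p)$, and set

$$\beta=\int f\,d\nu-\int f\,d\rho,\qquad V=\operatorname{Var}_\nu f+\epsilon_p\operatorname{Var}_\rho f .$$

**Proposition 1.** *For every filter and a query $\sigma$ of quality $p$, the empirical law of the fields $\xi_i(W\sigma)_i$ converges in probability to the law of $\sqrt\kappa\,(\beta u+\sqrt V Z)$, where $Z$ is an independent standard normal. Hence $d(T\sigma)\to\mathcal E(\beta/\sqrt V)$. Moreover,*

$$\max_f\frac{\beta^2}{V}=\frac1H-1,\qquad H\doteq\Big(\int\frac{d\rho}{w+\epsilon_p}\Big)^{-1}-\epsilon_p,\tag{3}$$

*and the maximum is attained at $f=(w-H)/(w+\epsilon_p)$.*

The maximizer has the form of the matrix denoiser that Dudeja, Liu and Ma found for message passing with rotationally invariant noise [11]. Their guarantees concern a fixed number of steps of a different iteration.

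From now on $p=1$ unless otherwise stated, and

$$S^*\doteq\frac1H-1,\qquad \mathcal E^*\doteq\mathcal E(\sqrt{S^*}),\qquad f^*\doteq\frac{w-H}{w+\epsilon}.$$

**Main result.**

*(a) For all $\alpha,r,M$, one has $\delta^*\ge\mathcal E^*$.*

*(b) Along any sequence of parameters, $\delta^*\to0$ if and only if $\mathcal E^*\to0$, and this holds if and only if*

$$\epsilon\to0,\qquad \alpha M\epsilon^2\to0,\qquad \limsup\alpha\le1.\tag{4}$$

*(c) Let $r\ge r_0>0$ and $\alpha_0\le\alpha\le1/\alpha_0$. If $\epsilon$ is small enough in terms of $r_0,\alpha_0$, and $\mathcal E^*\le\epsilon^{181}$, then*

$$\mathcal E^*\le\delta^*\le(1+\epsilon)\,\mathcal E^*.$$

*Furthermore, with the filter $f^*$, w.h.p. every trajectory starting in $B_{\epsilon^{180}}$ satisfies*

$$|d(\sigma^{(n)})-\mathcal E^*|\le\epsilon\,\mathcal E^*\quad\text{for all }n\ge n_0,$$

*where $n_0$ does not depend on $N$.*

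The exponents in (c) are not optimized. Its hypothesis holds for large datasets at every load up to one, because the error then decays faster than any power of $M$.

**Corollary.** *Fix $\alpha$ and $r\ge r_0$, put $\zeta=(1-r^2)/r^2$, and let $M\to\infty$.*

*(i) If $\alpha<1$, then (c) applies and*

$$S^*\sim\frac{(1-\alpha)^2}{\alpha\zeta(1-\alpha+\zeta)}\,M .$$

*After a modification of $f^*$ outside $\operatorname{supp}\rho$, the starting ball can be given a radius $\delta_0(\alpha,r_0)>0$ independent of $M$. It contains the examples of $\xi$ when $1-r<2\delta_0$.*

*(ii) If $\alpha=1$, then (c) applies, $S^*\ge cM^{1/3}$ and $\delta^*\le e^{-cM^{1/3}}$ for some $c=c(r)>0$.*

*(iii) If $\alpha>1$, then $S^*\le1/(\alpha-1)$, so $\delta^*$ stays bounded away from zero.*

## Application to the gap criterion

Case (ii) gives recall without a gap at every quality $r$. The next theorem shows that this also happens for the network of [1], started from examples.

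**Theorem 1 (the gap is not necessary).** *Fix an odd $M\ge3$ and let $r\to1$, with $\alpha\le1+\frac18(1-r^2)^{1/20}$. There is a finite $t$ such that, w.h.p., every trajectory of the regularized network starting in $B_{(1-r^2)^{3/5}}$ satisfies*

$$d(\sigma^{(n)})=(1+o(1))\,e_B\quad\text{for all }n\ge n_0 .$$

*Here $n_0$ does not depend on $N$, and $o(1)$ is uniform in $\alpha$.*

Stored and new examples have error $(1-r)/2$, so they lie in the starting ball. The network reduces this error to $e_B\asymp(1-r)^{(M+1)/2}$. The admissible loads include an interval of values $\alpha\ge1$, where the spectrum is a single bulk.

**Theorem 2 (the gap is not sufficient).** *In each of the following regimes the gap is open for all large $M$.*

*(i) Let $\alpha M=\gamma$ and $\epsilon<\gamma^{-1/2}$ be fixed. No estimator based on the dataset and one new example has expected overlap with $\xi$ above $\operatorname{erf}(1/\sqrt{2\epsilon})+o(1)$.*

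*(ii) Let $\alpha<1$ and $r$ be fixed. Uniformly in $t\ge0$, every trapping ball of the regularized network has radius at least*

$$\Phi\Big(-\frac{1+(\alpha\zeta)^{-1}}{\sqrt\alpha}\Big)-o(1).$$

*(iii) Let $\epsilon=M^{-1/3}$ and $\alpha(M-1)\epsilon^2=x$, with $x\in(0,1)$ fixed. Then $e_B\to0$, but $\liminf\delta^*\ge\Phi(-x^{-1/2})$.*

Near the gap threshold, the bound in (i) is about $0.77$ for $\gamma=2$, and it tends to zero with $\gamma$. In (ii) and (iii) the data determine the archetype almost perfectly. Yet both bounds can be brought arbitrarily close to $\Phi(-1)>0.158$, by taking $r\to0$ and $\alpha\to1$ in (ii), and $x\to1$ in (iii).

## Designing the optimal coupling

The filter $f^*$ is computed from $(\alpha,r,M)$ by solving the cubic (1), and needs no labels. For large $M$ and $\alpha<1$ it approaches an affine function of the projector on the upper bulk. Its error is then exponentially small in $M$, whereas by Theorem 2(ii) the regularized rule keeps a positive error however $t$ is chosen.

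Within the regularized family, the optimization is one-dimensional. For $\ell>0$ set

$$z(\ell)=-\ell\Big(1-\sum_k\frac{c_k\mu_k}{\ell+\mu_k}\Big),\qquad D(\ell)=\sum_k\frac{a_k}{(\ell+\mu_k)^2}.$$

If $D(\ell)<1$, the filter $-1/(\lambda-z(\ell))$ has

$$\beta=\frac{\mu_2}{\ell(\ell+\mu_2)},\qquad \frac{\beta^2}V=\frac{1-D(\ell)}{D(\ell)}\;\frac{\mu_2^2}{\ell^2+\epsilon_p(\ell+\mu_2)^2}.\tag{5}$$

It is the regularized rule with $t=-1/z(\ell)$ whenever $z(\ell)<0$. Maximizing the rational function (5) over this range, with its endpoints allowed, gives the exact optimal $t$ for one update from a query of any quality.

## Conclusions and outlook

Recall with vanishing error is governed by the spectral integral (3), or equivalently by (4), and condition (2) differs from it in both directions.

Our results have two limitations. The matching upper bound is proved when the error is small, so we do not locate the loss of retrieval at moderate parameter values. The dynamical lower bounds exclude trapping balls, but not isolated fixed points. Sharp thresholds at moderate error, and the exact size of the basins, remain open.

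## References

[1] E. Agliari, P. Duarte Mourão, A. Fachechi, P. Vivo, arXiv:2606.04651.

[2] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79** (1982) 2554.

[3] E. Agliari, F. Alemanno, A. Barra, G. De Marzo, Neural Netw. **148** (2022) 232.

[4] A. Fachechi, E. Agliari, A. Barra, Neural Netw. **112** (2019) 24.

[5] E. Agliari, A. Fachechi, D. Luongo, Appl. Math. Comput. **474** (2024) 128689.

[6] M. Benedetti, V. Dotsenko, G. Fischetti, E. Marinari, G. Oshanin, arXiv:2602.01393.

[7] M. Stojnic, arXiv:2610.38437.

[8] M. Stojnic, arXiv:2612.07754.

[9] V. Dotsenko, N. Yarunin, E. Dorotheyev, J. Phys. A **24** (1991) 2419.

[10] J. Komlós, R. Paturi, Neural Netw. **1** (1988) 239.

[11] R. Dudeja, S. Liu, J. Ma, arXiv:2405.18081.

[12] Z. Bai, W. Zhou, Statist. Sinica **18** (2008) 425.

[13] Z. Burda, A. Görlich, A. Jarosz, J. Jurkiewicz, Physica A **343** (2004) 295.

[14] J. W. Silverstein, S.-I. Choi, J. Multivariate Anal. **54** (1995) 295.

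[15] O. Ledoit, S. Péché, Probab. Theory Relat. Fields **151** (2011) 233.

[16] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press (2018).

[17] P. Biane, Indiana Univ. Math. J. **46** (1997) 705.

[18] R. Dudeja, Y. M. Lu, S. Sen, Ann. Probab. **51** (2023) 1616.

---

# Supplementary Material

Unless otherwise stated, the positive constants $C,c,R$ depend only on an upper bound for $\alpha$, and not on $r$ or $M$. We also allow $r=1$ in Lemmas 1–5, in Eq. (5) and in the limit law of Proposition 1, dropping the terms with $k=1$.

Write $J=YY^T$, where $Y$ is the $N\times KM$ matrix of examples divided by $\sqrt{NM}$. Let $Y_A$ be its rows in a set $A$ of sites. The rows of $\sqrt N Y$ are i.i.d. with covariance

$$\Gamma=I_K\otimes\Gamma_0,\qquad \Gamma_0=\mu_1I_M+\frac{r^2}M\mathbf 1\mathbf 1^T .$$

The eigenvalues of $\Gamma_0$ are $\mu_1$, with multiplicity $M-1$, and $\mu_2\le1$, with eigenvector $\mathbf 1$. We write $G(z)=(J-z)^{-1}$.

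We use two standard facts [16]. First, the norm of a real symmetric $n\times n$ matrix is at most twice the maximal modulus of its quadratic form on a fixed net of at most $9^n$ unit vectors. Second, for independent uniform signs $s$, the Hanson–Wright inequality gives

$$\mathbb P(|s^TQs-\operatorname{tr}Q|>x)\le2\exp\big(-c\min\{x^2/\|Q\|_F^2,\ x/\|Q\|\}\big).$$

## The limiting spectral measures

**Lemma 1.** *Let $v\in\mathbb R^A$ be a unit vector, and let $B$ be real, symmetric and independent of $Y_A$, with $\|B\|\le b$. For $x>0$,*

$$\mathbb P\big(|v^TY_ABY_A^Tv-N^{-1}\operatorname{tr}\Gamma B|>Cb(\sqrt x+x)\big)\le4e^{-xN}.$$

*Proof.* Condition on $B$ and on the $\chi$'s. Then $\sqrt N\,Y_A^Tv=Ls$, where $s=(\xi_i^\mu)_{i\in A,\,\mu\le K}$ and $L$ is block diagonal. Its block $L_\mu$ has columns $v_i(\chi^\mu_{a,i})_{a\le M}/\sqrt M$, so $\|L_\mu\|_F=1$.

Hence $Q=L^TBL$ has $\|Q\|\le b$ and $\|Q\|_F\le b\sqrt K$, and Hanson–Wright controls $s^TQs-\operatorname{tr}Q$. As a function of the $\chi$'s, $\operatorname{tr}Q=\sum_\mu\operatorname{tr}L_\mu^TB_{\mu\mu}L_\mu$ is a sum of $K$ independent terms in $[-b,b]$, with total mean $\operatorname{tr}\Gamma B$. Hoeffding's inequality concludes. ∎

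Taking all sites, $B=I$, $x=3$ and a net shows that $\|J\|\le R$ w.h.p.

The theorem of Bai and Zhou [12] applies to i.i.d. rows whose covariance has bounded norm and a limiting spectral law $\Pi$, provided the variance of $Y_iBY_i^T$ vanishes for every $B$ of bounded norm. It gives almost sure convergence of the spectrum of $J$, with

$$z=-\frac1m+\alpha M\int\frac{s\,d\Pi(s)}{1+sm}.$$

Lemma 1 verifies the proviso. Since $c_1\mu_1+c_2\mu_2=\alpha$, this equation is (1).

**Lemma 2.** *The function $y$ extends continuously to the real axis, and*

$$\sum_k\frac{a_k}{|y-\mu_k|^2}\le1,\tag{6}$$

*with equality at real points where $\operatorname{Im}y>0$. On $[0,R]$, $w$ is bounded and $\frac13$-Hölder, with constants depending only on an upper bound for $\alpha$ and a lower bound for $a_2$. The measure $\nu=w\rho$ is a probability measure with Stieltjes transform*

$$m_\nu=\frac1{\mu_2-y}=\frac m{1+\mu_2m}.$$

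*Proof.* The imaginary part of (1) gives (6) and the equality case. By Cauchy–Schwarz, $|y-z+\alpha|\le\sqrt{a_1+a_2}\le\sqrt\alpha$.

For regularity we argue as for the subordination function in [17]. Take $z,z'$ in the upper half-plane, and put $q_k=(y-\mu_k)^{-1}$, $q_k'=(y'-\mu_k)^{-1}$. Then $z-z'=(y-y')(1-\sum_ka_kq_kq_k')$. By (6),

$$\operatorname{Re}\Big(1-\sum_ka_kq_kq_k'\Big)\ge\frac12\sum_ka_k|q_k-\overline{q_k'}|^2\ge\frac{a_2}2|q_2q_2'|^2|y-y'|^2 .$$

Thus $|y-y'|^3\le C|z-z'|/a_2$ on bounded sets. Together with $|y-\mu_2|^2\ge a_2$, this proves the claims on $y$ and $w$.

Finally, $m_\nu$ preserves the upper half-plane and behaves as $-1/z$ at infinity, so it is the transform of a probability measure. Since $\operatorname{Im}m_\nu=|y/(y-\mu_2)|^2\operatorname{Im}m$, Stieltjes inversion identifies this measure with $w\rho$. ∎

Expanding at infinity shows that the means of $\nu$ and $\rho$ differ by $\mu_2$. In particular $w$ is not constant on $\operatorname{supp}\rho$.

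## Blocks of the interaction matrix and trapping

Define $\Lambda(\delta)\doteq\max_{|A|\le\delta N}\|W_{AA}\|$.

**Lemma 3.** *Fix $\delta\in(0,1]$. The following hold w.h.p.*

*(i) For fixed $z$ at distance $\Delta>0$ from $[0,\infty)$,*

$$\max_{|A|\le\delta N}\big\|G_{AA}(z)-N^{-1}\operatorname{tr}G(z)\,I\big\|\le C|z|\Delta^{-3}\delta^{1/3}.$$

*(ii) If $f$ has $\frac13$-Hölder constant $L$ on $[0,R]$, then $\Lambda(\delta)\le CL\delta^{1/30}$.*

*Moreover, for every continuous $f$, $\max_{i,j}|f(J)_{ij}-\delta_{ij}\int f\,d\rho|\to0$ in probability.*

*Proof.* *Schur complement.* We extend to blocks the single-site identity used in [1]:

$$(G_{AA})^{-1}=-z+Y_AB_AY_A^T,\qquad B_A=-z\,(Y_{A^c}^TY_{A^c}-z)^{-1}.$$

The matrix $B_A$ is independent of $Y_A$ and has norm at most $b=|z|/\Delta$. The difference $B_A-B_\emptyset$ has rank at most $|A|$, so $N^{-1}|\operatorname{tr}\Gamma(B_A-B_\emptyset)|\le2b\delta$.

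*Union bound.* There are at most $(e/\delta)^{\delta N}$ sets $A$, and $9^{\delta N}$ net points for each. Apply Lemma 1 to the real and imaginary parts of $B_A$, with $x=4\delta\log(e/\delta)\le C\delta^{2/3}$. W.h.p., all the matrices $(G_{AA})^{-1}$ are within $Cb\delta^{1/3}$ of $(N^{-1}\operatorname{tr}\Gamma B_\emptyset-z)I$. This includes singletons. Since

$$G_{AA}-G_{ii}I=G_{AA}\big(G_{ii}^{-1}I-(G_{AA})^{-1}\big)G_{ii}$$

and $\|G\|\le1/\Delta$, averaging over $i$ proves (i).

*General filters.* Subtract a constant from $f$ and extend it to a function supported in $[-1,R+1]$, with supremum and Hölder constant at most $CL$. Its Poisson smoothing

$$f_\eta(\lambda)=\frac1\pi\int f(E)\operatorname{Im}\frac1{\lambda-E-i\eta}\,dE$$

is uniformly within $CL\eta^{1/3}$ of $f$. The bound (i) holds simultaneously for all $z=E+i\eta$ in this integral, by a finite net in $E$ and $\|G'\|\le\eta^{-2}$. Hence

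$$\|f(J)_{AA}-N^{-1}\operatorname{tr}f(J)\,I\|\le CL(\eta^{1/3}+\eta^{-3}\delta^{1/3}).$$

Take $\eta=\delta^{1/10}$. Removing the diagonal at most doubles the bound, which proves (ii). The last assertion follows by taking $|A|\le2$, letting $\delta\to0$, and approximating $f$ uniformly by Hölder functions. ∎

Let $P_N(\theta)$ be the fraction of sites with $\xi_i(W\xi)_i\le\theta$. The next lemma is deterministic, and follows the contraction idea of [10].

**Lemma 4.** *Let $\theta>0$ and $0<\eta<1$, and suppose $\Lambda(2\delta)\le\theta\eta/2$. For every $\sigma\in B_\delta$,*

$$P_N(-\theta)-\eta^2d(\sigma)\le d(T\sigma)\le P_N(\theta)+\eta^2d(\sigma).\tag{7}$$

*In particular, if $P_N(\theta)\le(1-\eta^2)\delta$, then $TB_\delta\subseteq B_\delta$, and trajectories in $B_\delta$ satisfy*

$$d(\sigma^{(n)})\le\frac{P_N(\theta)}{1-\eta^2}+\eta^{2n}\delta .$$

*Proof.* Let $A$ be the set where $\sigma\ne\xi$, and let $A'=\{i:|(W(\sigma-\xi))_i|\ge\theta\}$. If $A$ is empty, so is $A'$. Otherwise, suppose $|A'|>\eta^2|A|$, and choose $A''\subseteq A'$ of size $\lfloor\eta^2|A|\rfloor+1\le|A|$. Then

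$$\theta^2|A''|\le\|W_{A''A}\|^2\,4|A|\le\theta^2\eta^2|A|,$$

a contradiction. So $|A'|\le\eta^2|A|$.

Outside $A'$, a site is updated correctly if $\xi_i(W\xi)_i>\theta$, and incorrectly if $\xi_i(W\xi)_i\le-\theta$. This gives (7), and the rest follows by iteration. ∎

## The law of one update

*Proof of Proposition 1.* Limits are in probability. We repeatedly use the following consequence of a variance computation. If $(a_i,b_i)$ are i.i.d. bounded centred pairs, independent of a matrix $B$ of bounded norm, then $N^{-1}(a^TBb-\mathbb E[a_1b_1]\operatorname{tr}B)\to0$.

*Removing one class.* Write $J=J_0+UU^T$, where $U$ consists of the $M$ columns of $Y$ in class 1. Let $G_0$ be the resolvent of $J_0$, let $\bar x$ be the mean of the examples in class 1, and put $\omega=pr$. Then $\kappa=\omega^2/\mu_2$. For non-real $z$,

$$U^TG_0U\to m\Gamma_0,\qquad \sqrt{M/N}\,U^TG_0\sigma\to m\omega\mathbf 1 .$$

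Woodbury's identity therefore gives, in Euclidean norm,

$$G\sigma=G_0\sigma-\omega m_\nu G_0\bar x+o(\sqrt N).\tag{8}$$

Since $m-m_\nu=\mu_2mm_\nu$, it follows that

$$N^{-1}\bar x^TG\sigma\to\omega m_\nu,\qquad N^{-1}\sigma^TG\sigma\to\kappa m_\nu+(1-\kappa)m .\tag{9}$$

Real linear combinations of real and imaginary parts of resolvents are dense in $C[0,R]$. So (9) extends to continuous functions of $J$. It also suffices to prove the limit law when $f$ is such a combination, because a uniform change of $f$ moves $W$ by at most twice as much in norm.

*Gaussian noise.* For such $f$, (8) reads $f(J)\sigma=F\sigma+Q\bar x+o(\sqrt N)$. Here $F=f(J_0)$ and $Q=q(J_0)$, for a deterministic continuous $q$. Lemma 3, applied to $J$ and $J_0$, yields

$$W\sigma=\bar q\,\bar x+v+o(\sqrt N),\qquad v_i=\sum_{j\ne i}(F_{ij}\sigma_j+Q_{ij}\bar x_j),\qquad \bar q=\int q\,d\rho .$$

We now condition on $J_0$ and use only the randomness of class 1 and of the query, in the spirit of [18]. For $i\ne i'$, delete the term $j=i'$ from $v_i$ and the term $j=i$ from $v_{i'}$. Both are uniformly $o(1)$. The resulting pair is independent of the variables at sites $i,i'$, and is a sum of independent, centred, uniformly small terms.

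Apply Lemma 3 to $F$, $Q$ and $F^2+2\omega FQ+\mu_2Q^2$. It shows that the covariance matrix of the pair tends to $s^2I_2$, uniformly in $i,i'$, for a constant $s^2$. Lindeberg's theorem for pairs and the second-moment method then show that the empirical law of $(\xi_i\bar x_i,\xi_iv_i)$ tends to that of $(\sqrt{\mu_2}\,u,sZ)$, with $Z$ independent of $u$.

*The constants.* We have $N^{-1}\bar x^Tv\to0$ and $N^{-1}\|v\|^2\to s^2$. Put $g=f-\int f\,d\rho$, so that $\|W-g(J)\|\to0$. Computing $\bar x^TW\sigma$ and $\|W\sigma\|^2$ from (9) gives

$$\bar q\mu_2=\omega\beta,\qquad \bar q^2\mu_2+s^2=\int g^2\,\big(\kappa\,d\nu+(1-\kappa)\,d\rho\big).$$

Hence $\bar q\sqrt{\mu_2}=\sqrt\kappa\,\beta$ and $s^2=\kappa V$, which is the stated law.

*Optimization.* The definition of $H$ gives

$$H=\frac{\int(w+\epsilon_p)^{-1}d\nu}{\int(w+\epsilon_p)^{-1}d\rho}\ge\frac{\epsilon_p}{\sup w+\epsilon_p},\tag{10}$$

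and $H<1$ by Jensen's inequality. Also,

$$\beta=\int g\,(w-H)\,d\rho,\qquad V+\beta^2=\int g^2(w+\epsilon_p)\,d\rho,\qquad \int\frac{(w-H)^2}{w+\epsilon_p}\,d\rho=1-H .$$

Cauchy–Schwarz gives $\beta^2\le(V+\beta^2)(1-H)$, that is, $\beta^2/V\le1/H-1$. The function $(w-H)/(w+\epsilon_p)$ has zero $\rho$-mean and attains equality, with

$$\beta=1-H,\qquad V=H(1-H).\tag{11}$$

∎

The function $\mathcal E$ decreases because $\mathbb P(u=v)>\mathbb P(u=-v)$ for each attainable $v>0$. Since $\mathbb Eu^2=1$, we also have

$$\mathcal E(x)\ge\tfrac34\Phi(-2x)\qquad(x\ge0).\tag{12}$$

## Bounds on the signal-to-noise ratio

*Upper bound.* Suppose $c_k>1$. By (6), $c_k\mu_k^2|m|^2\le|1+\mu_km|^2$. So $m$ is bounded, and continuous up to the real axis. By antisymmetry, $\int\operatorname{Re}m(\lambda+i\eta)\,d\rho(\lambda)=0$ for $\eta>0$, and hence also for $\eta=0$. Integrating the inequality gives $(c_k-1)\mu_k^2\int|m|^2d\rho\le1$.

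Next, $\beta=\int(f-\int f\,d\nu)(1-1/w)\,d\nu$. Therefore $\beta^2\le V(\int w^{-1}d\rho-1)$. Using $1/w=|1+\mu_2m|^2$, we obtain

$$S^*\le\mu_2^2\int|m|^2d\rho\le\frac{\mu_2^2}{(c_k-1)\mu_k^2}\qquad\text{if }c_k>1.\tag{13}$$

*Derivation of (5).* By [14], a real $y\notin\{0,\mu_1,\mu_2\}$ with $\sum_ka_k(y-\mu_k)^{-2}<1$ is the value of $-1/m$ at the point given by (1), and that point lies outside $\operatorname{supp}\rho$. Every point outside the support with $m\ne0$ arises in this way.

For $y=-\ell$ the point is $z(\ell)$, and there $dy/dz=1/(1-D)$. The filter $-1/(\lambda-z)$, modified if necessary away from the support, has $\beta=m-m_\nu$ and

$$\operatorname{Var}_\rho f=m'-m^2=\frac{D}{(1-D)\ell^2},\qquad \operatorname{Var}_\nu f=m_\nu'-m_\nu^2=\frac D{(1-D)(\ell+\mu_2)^2}.$$

This proves (5).

**Lemma 5.** *Let $0<\ell\le1$ and $\alpha\le1+\ell/8$.*

*(i) If $a_1\le\ell^3/8$ and $\epsilon\le\ell^2$, the filter in (5) has $\beta^2/V\ge r^4/(20\ell)$.*

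*(ii) If $\ell$ is small enough and $1-r^2\le\ell^{20}$, that filter is $-1/(\lambda+1/t)$ with $0<t\le4/\ell^2$. It satisfies $\beta\ge1/(2\ell)$, $\beta^2/V\ge c/\ell$ and, w.h.p., $\Lambda(2\ell^{12})\le C$.*

*Proof.* We have $\alpha\mu_2/(\ell+\mu_2)\le\alpha/(1+\ell)\le1-3\ell/8$. In case (i) this gives $D\le1-\ell/4$, and the last denominator in (5) is at most $5\ell^2$.

In case (ii) the hypotheses of (i) hold. Since $c_1\mu_1\le2\ell^{20}$,

$$-z(\ell)\ge\ell\,(3\ell/8-2\ell^{19})\ge\ell^2/4 .$$

The bound on $\beta$ follows from (5). Lemma 3(i) gives $\Lambda(2\ell^{12})\le Ct^2\ell^4\le C$. ∎

## Proof of the main result

**Part (a).** A trapping ball contains $T\xi$. By Proposition 1, $d(T\xi)\to\mathcal E(\beta/\sqrt V)\ge\mathcal E^*$.

**Part (b).** By (a), $\delta^*\to0$ implies $\mathcal E^*\to0$. It remains to prove two implications.

*From $\mathcal E^*\to0$ to (4).* Suppose $\epsilon$ stays bounded below along a subsequence. Then $r$ is bounded away from 1 and $r\sqrt M$ is bounded. It follows that $e_B$ stays bounded below: directly if $M$ is bounded, and by the central limit theorem if $M\to\infty$. This contradicts $e_B\le\mathcal E^*$, so $\epsilon\to0$.

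By (12), $S^*\to\infty$. Then (13) with $k=2$ forces $\limsup\alpha\le1$. If $c_1\epsilon^2$ stayed bounded below along a subsequence, then $c_1\to\infty$. In that case (13) with $k=1$ would keep

$$S^*\le\frac{(1+\epsilon)^2}{(c_1-1)\epsilon^2}$$

bounded. Hence $\alpha M\epsilon^2\le2c_1\epsilon^2\to0$.

*From (4) to $\delta^*\to0$.* We compare $J$ with $J^\xi=N^{-1}\sum_\mu\xi^\mu(\xi^\mu)^T$. Write each example as $r\xi^\mu+\eta^\mu_a$. Given the archetypes, the entries of the $\eta$'s are independent and centred, with variance $1-r^2$. Their common sub-Gaussian norm $\psi$ is bounded and tends to zero as $r\to1$.

Bernstein's inequality and a net give, w.h.p.,

$$\Big\|\frac1{NM}\sum_{\mu,a}\eta^\mu_a(\eta^\mu_a)^T-\alpha(1-r^2)I\Big\|\le C\psi^2\Big(\sqrt{\frac\alpha M}+\frac1M\Big).$$

An $N\times K$ matrix with independent centred entries of sub-Gaussian norm at most $\psi'$ has norm at most $C\psi'\sqrt N$ w.h.p. [16]. Apply this to the archetypes and to the class means of the $\eta$'s. The cross terms in $J$ then have norm at most $Cr\psi/\sqrt M$. Thus $\hat J\doteq(J-\alpha(1-r^2)I)/r^2$ obeys

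$$\|\hat J-J^\xi\|\le\varpi\doteq\frac C{r^2}\Big(\psi^2\sqrt{\frac\alpha M}+\frac{\psi^2}M+\frac{r\psi}{\sqrt M}\Big).\tag{14}$$

Along subsequences with $r\to1$, we have $\varpi\to0$ because $\psi\to0$. Along subsequences with $r$ bounded away from 1, we have $\varpi=O(\sqrt{\alpha M\epsilon^2}+\epsilon+\sqrt\epsilon)\to0$. So $\varpi\to0$.

Fix a small $\ell$. Eventually $\alpha\le1+\ell/8$, so Lemma 5(ii) applies to the noiseless matrix $J^\xi$ and provides $t\le4/\ell^2$. By Proposition 1, that network has $P_N(\beta/2)\le e^{-c/\ell}$ w.h.p.

Choose a filter with $f(J)=-(\hat J+1/t)^{-1}$ whenever $\hat J\ge-1/(2t)$. By the resolvent identity, its coupling matrix is within $4t^2\varpi$ of the noiseless one. Consequently, w.h.p.,

$$\Lambda(2\ell^{12})\le C+4t^2\varpi,\qquad P_N(\beta/4)\le e^{-c/\ell}+(16t^2\varpi/\beta)^2 .$$

Lemma 4 with $\theta=\beta/4\ge1/(8\ell)$ and $\eta=1/2$ shows that $B_{\ell^{12}}$ is eventually trapping. Since $\ell$ is arbitrary, $\delta^*\to0$.

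**Part (c).** Constants may now depend on $r_0$ and $\alpha_0$. By Lemma 2, $f^*=1-(H+\epsilon)/(w+\epsilon)$ has Hölder constant at most $C\epsilon^{-2}$. Lemma 3 then gives $\Lambda(2\epsilon^{180})\le C\epsilon^4$ w.h.p.

By (10), $H\ge c\epsilon$. By (12) and the smallness of $\mathcal E^*$, $H\le1/2$. So $S^*\le C/\epsilon$ and, by (11), $V\ge c\epsilon$. Take

$$\theta=\epsilon^2\sqrt{\kappa V}\ge c\,\epsilon^{5/2},\qquad \eta=\epsilon .$$

For small $\epsilon$, Lemma 4 applies with $\delta=\epsilon^{180}$.

Since $|u|\le1/r_0$ and $0\le(\log\Phi)'(x)\le1+|x|$, Proposition 1 gives

$$P_N(\pm\theta)\to\mathbb E\,\Phi(-\sqrt{S^*}u\pm\epsilon^2)=\mathcal E^*\big(1+O(\epsilon^{3/2})\big).$$

As $\mathcal E^*\le\epsilon^{181}$, both $B_{\epsilon^{180}}$ and $B_{(1+\epsilon)\mathcal E^*}$ are trapping. Every trajectory in the first ball enters the second after a number of steps independent of $N$. From the next step on, the left side of (7) gives $d(\sigma^{(n)})\ge(1-\epsilon)\mathcal E^*$. ∎

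## Proof of the Corollary

Constants may here depend on $\alpha$ and $r$. Hoeffding's inequality gives

$$\mathcal E^*\le e^{-cM}+\Phi(-\sqrt{S^*}/2).$$

Since $\epsilon=\zeta/M$, part (c) applies as soon as $S^*$ grows as a power of $M$.

Statement (iii) follows from (13) with $k=2$, together with (12) and part (a). Statement (ii) follows from Lemma 5(i) with $\ell=2M^{-1/3}$, because $a_1\le1/M$.

*The two bulks for $\alpha<1$.* For large $M$, $m$ is bounded, so (6) is an equality on $\operatorname{supp}\rho$. Choose $c$ such that $a_2/|y-\mu_2|^2\le(1+\alpha)/2$ for $|y|\le c$. Since $a_1\sim\alpha(1-r^2)^2/M$, the support splits into two parts, on which the following limits are uniform.

- Where $|y|\le c$, (6) forces $|y|^2\sim a_1/(1-\alpha)$. Hence $w\sim w_0\doteq\alpha\zeta^2/((1-\alpha)M)$ and, by (1), $\lambda\to\alpha(1-r^2)$.
- Where $|y|>c$, $w$ is bounded below and $|y-\mu_2|^2\to\alpha r^4$. Then (1) gives $\lambda\ge\alpha(1-r^2)+r^2(1-\sqrt\alpha)^2-o(1)$.

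By (14), $\rho$ converges weakly to a shifted and rescaled Marchenko–Pastur law, with an atom of mass $1-\alpha$ at $\alpha(1-r^2)$. So the first part has mass $1-\alpha+o(1)$, and

$$H+\epsilon\sim\frac{w_0+\epsilon}{1-\alpha},\qquad H\sim\frac{\alpha\zeta(1-\alpha+\zeta)}{(1-\alpha)^2M}.$$

This is the formula for $S^*$.

*The basin.* The same limits show that $f^*$ tends to $-\alpha/(1-\alpha)$ on the first part and to $1$ on the second. Let $h$ interpolate linearly between these values across the middle third of the limiting gap, and be constant elsewhere. Its Lipschitz constant is bounded in terms of $\alpha$ and $r_0$ only.

Extend $f^*-h$ from $\operatorname{supp}\rho$ to the real line, keeping its supremum and Hölder constant (McShane's extension, then truncation), and add $h$. The new filter agrees with $f^*$ on the support and has Hölder constant $O(\epsilon^{-2})$, so the proof of (c) applies to it.

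It is also uniformly within $o(1)$ of $h$. Lemma 3 therefore provides $\delta_0(\alpha,r_0)>0$ with $\Lambda(2\delta_0)\le1/8$ w.h.p., for all large $M$. By (11), $\beta\to1$ and $V=O(1/M)$, so $P_N(1/2)\le e^{-cM}$ w.h.p. Lemma 4 with $\theta=\eta=1/2$ brings $B_{\delta_0}$ into $B_{\epsilon^{180}}$ in a number of steps independent of $N$. ∎

## Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Apply Lemma 5(ii) with $\ell=(1-r^2)^{1/20}$, and put $\theta=\sqrt\kappa\,\beta/(2M)$. Since $\Lambda(2\ell^{12})\le C$, Lemma 4 applies with $\delta=\ell^{12}=(1-r^2)^{3/5}$ and $\eta=O(M\ell)\to0$.

For odd $M$ we have $|u|\ge1/M$. By Proposition 1, the limits of $P_N(\pm\theta)$ therefore differ from $e_B=\mathbb P(u<0)$ by at most

$$\Phi\Big(-\frac{\beta}{2M\sqrt V}\Big)\le e^{-c/(M^2\ell)}.$$

This is $o(e_B)$, because $e_B\asymp(1-r)^{(M+1)/2}$. Also $e_B=o(\delta)$. So $B_\delta$ is trapping, and iterating (7) proves the claim. ∎

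*Proof of Theorem 2.* In the three regimes, the left side of (2) tends to $(\gamma\epsilon^2)^{1/3}$, $\alpha^{1/3}$ and $x^{1/3}$ respectively. Each is below 1, so the gap is open.

(i) Even with the labels revealed, the best estimate of $\xi_i$ is the majority of its $M+1$ noisy copies. Since $r\sqrt M\to\epsilon^{-1/2}$, the central limit theorem shows that its expected overlap tends to $\operatorname{erf}(1/\sqrt{2\epsilon})$.

(ii) For $t>0$ we have $z(\ell)<0$, which forces $\ell>(c_1-1)\mu_1$. Inserting $D\ge\alpha\mu_2^2/(\ell+\mu_2)^2$ in (5) gives, for large $M$,

$$\frac{\beta^2}V\le\frac1\alpha\Big(1+\frac{\mu_2}{(c_1-1)\mu_1}\Big)^2 .$$

The case $t=0$ follows by continuity. The right side does not depend on $t$ and tends to $\alpha^{-1}(1+(\alpha\zeta)^{-1})^2$. Since $u\to1$ in probability, the argument of part (a) gives the stated bound.

(iii) We have $\operatorname{Var}u=\epsilon/(1+\epsilon)\to0$. Hence $u\to1$ in probability and $e_B\to0$. By (13) with $k=1$,

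$$S^*\le\frac{(1+\epsilon)^2}{x-\epsilon^2}\to\frac1x .$$

Part (a) concludes the proof. ∎
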